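\documentclass[showpacs,amsmath,amssymb]{revtex4}
\newcommand{\sech}{\mathop{\rm sech}\nolimits}
\newcommand{\csch}{\mathop{\rm csch}\nolimits}
\newcommand{\artanh}{\mathop{\rm artanh}\nolimits}
\newcommand{\arsinh}{\mathop{\rm arsinh}\nolimits}
\newcommand{\calD}{{\cal D}}
\newcommand{\gh}{\widehat g}
\newcommand{\What}{\widehat W}
\def\ket{\rangle}
\def\bra{\langle}

\begin{document}
\title{\bf Interface correlations at all momenta, and the two-loop surface tension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We obtain in closed form the one-loop self-energy around an interface of the
$\varphi^4$ model, for arbitrary momenta and positions, in two and three
dimensions. It is built from elementary functions of the P\"oschl-Teller
Hamiltonian, and follows from an identity for powers of the semiclassical
propagator. From it we derive the connected two-point function and an infrared
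finite structure factor. The same identity reduces the two-loop surface tension
in three dimensions to a single integral of explicit functions. For the two-loop
coefficient of the universal ratio $\sigma\xi^2$ we find $+0.00280(3)$, which
disagrees with the published value $-0.0076(8)$.
\end{abstract}

\pacs{11.10.Kk, 11.27.+d, 05.70.Np, 68.35.Rh}
\maketitle

\section{Introduction}

Interfaces in liquid mixtures, walls in magnets and domain walls in particle
physics share a description as kinks of a scalar field with a double-well
potential. Their measurable properties include the surface tension, the profile,
and the two-point correlations seen in scattering. All of them can be expanded in
loops around the kink.

The simplest terms of that expansion are well understood. The one-loop tension
and profile are known in closed form \cite{JR,Munster,RSN,KoM}, and the profile
has been taken to two loops in the local potential approximation \cite{KuM}. The
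two-point function and the structure factor have been studied in detail at the
mean-field level \cite{Parry1,Parry2}. None of these calculations requires a
diagram in which several interface propagators join two distinct points.

Much less is known about such diagrams. Bessa, de Carvalho and Fraga \cite{BCF}
used the compact propagator of Ref.~\cite{deC} to study the one-loop self-energy.
They evaluated its nonlocal part numerically, at zero relative momentum only.
They left open the one-loop two-point function and an independent check of the
two-loop surface tension. In three dimensions the latter had been computed by
Hoppe and M\"unster \cite{HM}, partly numerically, with a quoted error of ten
percent on the two-loop coefficient. We know of no later calculation of it. In
two dimensions, Evslin \cite{Evslin} reduced the two-loop kink mass to threefold
integrals, which he evaluated numerically. The analogous sunset diagram for
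thin-wall bubbles has been treated by an auxiliary expansion \cite{BO}.

In this paper we solve both problems left open in Ref.~\cite{BCF}. We start from
the fact that the propagator of a reflectionless potential is the free one plus
one term for each bound state, which is known for the time evolution kernel
\cite{Crandall}. Our new ingredient is that the square and the cube of the
propagator have a similar form, with bulk Feynman integrals evaluated at the
P\"oschl-Teller Hamiltonian. This gives the self-energy at all momenta,
Eqs.~\eqref{Pi}--\eqref{T2d}, the one-loop structure factor, Eq.~\eqref{S}, and
the two-loop tension, Eq.~\eqref{s2l}. All statements concern coefficients of the
loop expansion. The formulas are exact, and the few decimal numbers we quote come
from evaluating them by hand.

Section II sets up the model and derives the identity. Sections III, IV and V
apply it to the two-point correlations, the structure factor and the surface
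tension, and Section VI contains our conclusions. Appendix A computes the basic
one-loop integral, Appendix B the functions that enter at two loops, and Appendix
C the bulk renormalization.

\section{The field theory model}

We measure the field in units of its vacuum value, and lengths in units in which
the bulk mass is $M=2$. The action is
\begin{equation}\label{action}
S=\frac1g\int d^dx\,\Big[\frac12(\nabla\varphi)^2
+\frac12:\!(\varphi^2-1)^2\!:\Big]\;.
\end{equation}
In terms of the coupling $\lambda$ of Ref.~\cite{BCF}, $g=\lambda/3M^2$ for $d=2$
and $g=\lambda/6M$ for $d=3$. Normal ordering refers to the bulk propagator
$G_0=(-\nabla^2+4)^{-1}$. In $d=3$ we also add the counterterm
$12g\,(\int d^3y\,G_0^3)\int d^3x\,\varphi^2$, which subtracts the bulk sunset
diagram at zero momentum. No ultraviolet divergence then remains.

We write $x=(x_T,z)$, $t=\tanh z$, $s=\sech z$ and $\rho=z-z'$. A prime on $t$ or
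$\chi_a$ means evaluation at $z'$. Setting $\varphi=t+\sqrt g\,\eta$ gives the
vertices $12\sqrt g\,t\,\eta^3/3!$ and $12g\,\eta^4/4!$. At transverse momentum
$k$ the propagator is $G=(k^2+H)^{-1}$, where $H=-\partial_z^2+4-6s^2$. The bound
states of $H$ are
\begin{equation}
\chi_1=\sqrt{3/2}\;ts\;,\qquad \chi_2=(\sqrt3/2)\,s^2\;,
\end{equation}
with eigenvalues $E_a=4-a^2$, so that $\chi_2$ is the zero mode. The continuum
states are
\begin{equation}
\psi_Q=e^{iQz}\,\frac{3t^2-3iQt-1-Q^2}{\sqrt{h(h-3)}}\;,\qquad h=Q^2+4\;.
\end{equation}
We use $h$ for the eigenvalues of $H$ throughout.

With $b=\sqrt{k^2+4}$ and $z>z'$, the propagator is \cite{deC,BCF}
\begin{equation}
G=\frac{e^{-b\rho}}{2b}\,f(b,t)f(-b,t')\;,\qquad
f(b,t)=\frac{b^2+3bt+3t^2-1}{(b+1)(b+2)}\;.
\end{equation}
The product of the two $f$'s is a rational function of $b$. It tends to one at
infinity and has simple poles at $b=\pm a$. Since $1\pm t=se^{\pm z}$, the
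residues are $\pm\chi_a\chi_a'e^{\pm a\rho}$. Partial fractions therefore give
\begin{equation}\label{G}
G=G_0+\sum_{a=1,2}\chi_a\chi_a'\,W_a\;,\qquad
W_a(x_T,\rho)=2\int_{|\rho|}^\infty dy\,\sinh(ay)\,G_0(x_T,y)\;.
\end{equation}

For an even function $F(\rho)$, define the kernel
\begin{equation}
\calD F=F(\rho)+\sum_a\chi_a\chi_a'\;2\int_{|\rho|}^\infty dy\,\sinh(ay)F(y)\;.
\end{equation}
Equation \eqref{G} says that $\calD[e^{-\kappa|\rho|}/2\kappa]$ is the kernel of
$(H-4+\kappa^2)^{-1}$, for every $\kappa>2$. By linearity, for any superposition
of such exponentials,
\begin{equation}\label{calculus}
\calD F=\widetilde F(H)\;,\qquad
\widetilde F(Q^2+4)\equiv\int d\rho\,e^{-iQ\rho}F(\rho)\;.
\end{equation}

Now expand the powers of Eq.~\eqref{G}. A product of $W$'s vanishes at large
$|\rho|$, and $\partial_\rho W_a=-2\sinh(a\rho)G_0$. Hence
\begin{equation}
W_aW_b=2\int_{|\rho|}^\infty dy\,\big[\sinh(ay)\,G_0W_b+\sinh(by)\,G_0W_a\big]\;,
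\end{equation}
and $W_aW_bW_c$ is a similar sum of three terms. After summation over the
indices, these are precisely the integrals that occur in $\calD$. We obtain
\begin{subequations}
\begin{align}
G^2&=G_0^2+2\sum_a\chi_a\chi_a'\,\calD[G_0W_a]\;,\label{G2}\\
G^3&=G_0^3+3\sum_a\chi_a\chi_a'\,G_0^2W_a
+3\sum_{a,b}\chi_a\chi_b\chi_a'\chi_b'\,\calD[G_0W_aW_b]\;.\label{G3}
\end{align}
\end{subequations}
The powers are pointwise products in position space. The derivation holds at
fixed nonzero transverse momenta of the lines. Each product on which $\calD$ acts
is then a finite sum of exponentials with $\kappa>2$, so Eq.~\eqref{calculus}
applies.

For $d\le3$ the transverse integration diverges in the infrared. As in
Ref.~\cite{BCF}, we give the zero mode a small mass $\mu$ by adding
$(k^2+\mu^2)^{-1}-k^{-2}$ to $W_2$. This does not change $\partial_\rho W_2$. As
$\mu\to0$ we have $W_2=w_2+\What_2+o(1)$, where $\What_2$ is independent of $\mu$
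and vanishes at the origin. The values $w_a=W_a(0)$ are
\begin{subequations}\label{w}
\begin{align}
w_1&=\frac1{6\sqrt3}\;,& w_2&=\frac1{2\mu}-\frac1{2\pi}\;,& d&=2\;,\\
w_1&=\frac{\log3}{4\pi}\;,& w_2&=\frac1{2\pi}\log\frac4\mu\;,& d&=3\;.
\end{align}
\end{subequations}

\section{The two-point correlations}

The subtracted tadpole is $I(z)=\sum_aw_a\chi_a^2$. The one-loop profile is
$t+g\varphi_1$, where $H\varphi_1=-6tI$. From $H(zs^2)=4ts^2$ and
$H(ts^2)=6ts^4$ we recover its known form \cite{JR,RSN,BCF},
\begin{equation}\label{phi1}
\varphi_1=-\frac94w_1\,zs^2+\Big(\frac32w_1-\frac34w_2\Big)\,ts^2\;.
\end{equation}
At transverse momentum $p$, the connected two-point function and the self-energy
are
\begin{equation}\label{Gc}
G_c=g\,\big[G-g\,G\Sigma G+O(g^2)\big]\;,\qquad
\Sigma=V(z)-72\,t\,\Pi(p)\,t\;.
\end{equation}
Here $\Pi(p)$ is the transverse Fourier transform of $G^2$, and
\begin{equation}\label{V}
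V=6I+12t\varphi_1=27w_1\,t(t-z)s^2+\frac92w_2\,s^2(s^2-2t^2)\;.
\end{equation}
The terms $6I$ and $-72\,t\Pi t$ are the two self-energy diagrams of
Ref.~\cite{BCF}. The renormalization conditions of that paper are obtained by
adding $18B(0)(6t^2-2+6zts^2)$ to $V$, with $B$ given below.

Let $B(P^2)$ be the $d$-dimensional Fourier transform of $G_0^2$. Let $T_a(p,h)$
be that of $G_0W_a$, at momentum $(p,Q)$ with $h=Q^2+4$. Equations
\eqref{calculus} and \eqref{G2} give
\begin{equation}\label{Pi}
\Pi(p)=B(p^2-\partial_z^2)+2\sum_{a=1,2}\chi_a\,T_a(p,H)\,\chi_a\;,
\end{equation}
where $\chi_a$ acts by multiplication. In this identity the regulator only cuts
off the poles at which one line has zero transverse momentum. For $\mu\to0$ at
fixed $p\neq0$, its sole effect is to assign to $w_2$ the value \eqref{w}.

The functions $T_a$ are computed in Appendix A. Put
$\Lambda_a=(p^2+h+E_a)^2-4E_ah$. In $d=3$,
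\begin{subequations}\label{T3d}
\begin{align}
B(P^2)&=\frac{\arctan(P/4)}{4\pi P}\;,\\
T_1&=\frac1{2\pi\sqrt{\Lambda_1}}\,\artanh\frac{\sqrt{\Lambda_1}}{2(p^2+h+9)}\;,\\
T_2&=\frac1{p^2+h}\Big[w_2+\frac1{4\pi}
\log\frac{(p^2+h)^2}{(p^2+h+8)^2+16(h-4)}\Big]\;.
\end{align}
\end{subequations}
In $d=2$, with $P_\pm^2=p^2+(Q\pm ia)^2$,
\begin{subequations}\label{T2d}
\begin{align}
B(P^2)&=\frac{\arsinh(P/4)}{\pi P\sqrt{P^2+16}}\;,\\
T_a&=\frac1{\Lambda_a}\Big[(p^2+h-E_a)\,w_a+2i(Q-ia)P_+^2B(P_+^2)
-2i(Q+ia)P_-^2B(P_-^2)\Big]\;.
\end{align}
\end{subequations}
The bound states correspond to $Q=i$ and $Q=2i$. Written as a kernel,
Eq.~\eqref{Pi} is a single integral of elementary functions,
\begin{align}
\Pi(p;z,z')={}&\int\frac{dQ}{2\pi}\Big[B(p^2+Q^2)\,e^{iQ\rho}
+2\sum_aT_a(p,h)\,\chi_a\chi_a'\,\psi_Q(z)\psi_Q^*(z')\Big]\nonumber\\
&+2\sum_{a,b}T_a(p,E_b)\,\chi_a\chi_b\chi_a'\chi_b'\;.\label{kernel}
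\end{align}
Together with Eq.~\eqref{Gc}, this determines the one-loop two-point function at
every $p$, $z$ and $z'$.

The region $p\lesssim\mu$ requires one change. Every term of $G^2$ decays
exponentially in $x_T$, uniformly in $\mu$, except the one in which both lines
carry the zero mode. Only that term is sensitive to the ratio $p/\mu$, and it
contributes only to $T_2(p,0)$. Replacing its small-$\mu$ form by the exact
$(d-1)$-dimensional bubble of mass $\mu$, we find
\begin{equation}
2T_2(p,0)=
\begin{cases}
\dfrac1{\mu(p^2+4\mu^2)}+16\,\dfrac{B(p^2)-B(0)}{p^2}\;,& d=2\;,\\[3mm]
\dfrac{\artanh\big(p/\sqrt{p^2+4\mu^2}\big)}{\pi p\sqrt{p^2+4\mu^2}}
-\dfrac{\log(1+p^2/16)}{2\pi p^2}\;,& d=3\;.
\end{cases}
\end{equation}
With this entry, Eq.~\eqref{kernel} holds down to $p=0$, up to terms that vanish
with $\mu$. The fluctuation potential of Ref.~\cite{BCF} involves only the
integral of $\Sigma$ over $\rho$ at $p=0$.

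The infrared divergence has a simple meaning. Let
$H_z=[\partial_z,H]=12ts^2$ and $H_{zz}=[\partial_z,H_z]$. The part of $T_2$
proportional to $w_2$ is $w_2/(p^2+h)$, so the corresponding part of $\Sigma$ is
$\frac38w_2(H_{zz}-2H_zGH_z)$. It contributes
\begin{equation}\label{shift}
\frac38g^2w_2\,(\partial_z+\partial_{z'})^2G
\end{equation}
to $G_c$. This is the effect of a rigid displacement of the interface with
variance $\frac34gw_2$. At $p\ne0$ everything else is infrared finite.

Translation invariance also gives a Ward identity. Differentiate
$H\varphi_1=-6tI$ with respect to $z$, and use $\partial_zI=-\Pi(0)H_z$, which
follows from $[\partial_z,G]=-GH_zG$. The result is
$H\partial_z\varphi_1+\Sigma(0)s^2=0$, and therefore
\begin{equation}\label{ward}
\bra\chi_2|\Sigma(0)|\chi_2\ket=0\;.
\end{equation}
The regulator adds terms of order $\mu^2w_2$, which vanish in the limit. The
singular entry $T_2(0,0)$ drops out because $\int t\chi_2^3\,dz=0$.

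\section{The structure factor}

The excess structure factor, at zero momentum transfer normal to the interface,
is
\begin{equation}
S(p)=\int dz\,\Big[\int dz'\,G_c(p;z,z')-S_{\rm bulk}(p)\Big]\;.
\end{equation}
The term \eqref{shift} integrates to zero. Thus $S(p)$ is infrared finite, and we
may set $w_2=0$. We write $\widehat T_2$ for $T_2$ at $w_2=0$.

Since $H1=4-6s^2$ and $Hs^2=0$, the propagator acts on a constant as
\begin{equation}
G\,1=\frac U{p^2+4}\;,\qquad U=1+\frac{6s^2}{p^2}\;.
\end{equation}
This is the mean-field local structure factor \cite{Parry1,Parry2}. The one-loop
term of $S$ is $-g^2\bra U|\Sigma|U\ket/(p^2+4)^2$, with the bulk part removed.
The local part of $\Sigma$ gives
$\bra U|V|U\ket=-w_1(9+108/5p^2+864/35p^4)$.

For the nonlocal part we need the Fourier transform of $tU$, which is
$-i\pi(1+3Q^2/p^2)\csch(\pi Q/2)$. We also need the spectral measures of
$t\chi_aU$ with respect to $H$. Appendix B expresses them through
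\begin{subequations}\label{nu}
\begin{align}
d\nu_1&=\frac{9\pi^2}{512}\,\delta(h)\,dh
+\frac{3\pi^2}{128}\,\frac{h-3}{h}\,\sech^2\frac{\pi Q}2\,\frac{dQ}{2\pi}\;,\\
d\nu_2&=\frac{9\pi^2}{512}\,\delta(h-3)\,dh
+\frac{3\pi^2}{256}\,\frac{hQ^4}{h-3}\,\csch^2\frac{\pi Q}2\,\frac{dQ}{2\pi}\;,
\end{align}
\end{subequations}
where $Q$ runs over the real line. The result, for $d=2$ and $d=3$, is
\begin{equation}\label{S}
S(p)=\frac{12g}{p^2(p^2+4)}+\frac{g^2}{p^4(p^2+4)^2}
\Big[w_1\Big(9p^4+\frac{108}5p^2+\frac{864}{35}\Big)+72J(p)\Big]+O(g^3)\;,
\end{equation}
with
\begin{align}
J(p)={}&\int\frac{dQ}{2\pi}\,\pi^2\csch^2\frac{\pi Q}2\,
\Big[(p^2+3Q^2)^2B(p^2+Q^2)-p^4B(p^2)\Big]-2p^4B(p^2)\nonumber\\
&+2\int d\nu_1\,\big[(h+1)p^2+(h-1)(h-3)\big]^2\,T_1
+2\int d\nu_2\,(p^2+h)^2\,\widehat T_2\;.
\end{align}
The subtraction in the first line is the removal of the bulk part, by means of
$\int dz\,(tt'-1)=-2\rho\coth\rho$ at fixed $\rho$.

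The Ward identity \eqref{ward} is equivalent to $J(0)=-12w_1/35$, which cancels
the $p^{-4}$ term in Eq.~\eqref{S}. Rotational invariance provides a further
test, since it requires $S\to4/\sigma p^2$ at small $p$ \cite{TZ}. In $d=3$, with
the one-loop tension quoted below, this demands
$4\pi\,dJ/dp^2=3-\frac{21}{20}\log3=1.846$ at $p=0$. The three integrals in $J$
contribute $1.93$, $0.33$ and $-0.41$, in agreement. Equation \eqref{S} thus
yields the wave-vector dependent tension $4/p^2S(p)$ beyond mean field, at all
wave vectors.

\section{The surface tension}

We now take $d=3$ and write $\sigma=4/3g+\sigma_1+g\sigma_2+\cdots$. The one-loop
term is known \cite{Munster,BCF}. In the scheme \eqref{action} it is
$4\pi\sigma_1=\frac32\log3-6$. The figure-eight, dumbbell and sunset diagrams,
together with the counterterm, give
\begin{equation}\label{sigma2}
\sigma_2=\frac32\int I^2dz+3\int tI\varphi_1\,dz
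-12\int dz\int d^3x'\,\big[tt'G^3-t^2G_0^3\big]\;.
\end{equation}
The first two terms add up to
\begin{equation}\label{tad}
-\frac{117}{280}w_1^2-\frac9{35}w_1w_2+\frac{18}{35}w_2^2\;.
\end{equation}

In the third term we insert Eq.~\eqref{G3}. The regulator needs comment for the
product $W_2^3$, which no longer vanishes at large $|\rho|$. Its integral
representation holds only up to a $\rho$-independent term, but that term
multiplies $(\int t\chi_2^3\,dz)^2=0$. Every remaining term contains a factor
$G_0$, which confines the $x_T$ integral. We may therefore put
$W_2=w_2+\What_2$.

Varying $w_2$ in Eq.~\eqref{sigma2} gives
$\partial\sigma_2/\partial w_2=\frac12\bra\chi_2|\Sigma(0)|\chi_2\ket$, which
vanishes by Eq.~\eqref{ward}. Hence $\sigma_2$ is infrared finite, and we set
$w_2=0$. Using a finite cross section as the regulator, as in Ref.~\cite{HM},
only changes $w_2$ and adds terms that are not proportional to the area. It
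defines the same $\sigma_2$.

After integration over $x_T$, each of the products $G_0^3$, $G_0^2W_a$ and
$G_0W_aW_b$ has the form
\begin{equation}\label{weights}
\frac1{16\pi^2}\int d\kappa\,\varrho(\kappa)\,\frac{e^{-\kappa|\rho|}}{2\kappa}\;.
\end{equation}
We call the weights $\varrho_0$, $\varrho_a$ and $\varrho_{ab}$, respectively.
They are elementary functions, derived in Appendix B. By Eq.~\eqref{calculus},
the integrals over $z$ and $z'$ are then matrix elements of resolvents,
\begin{subequations}\label{Rdef}
\begin{align}
R_0&=\int d\rho\,(2-2\rho\coth\rho)\,\frac{e^{-\kappa|\rho|}}{2\kappa}\;,\\
R_a&=\bra t\chi_a|(\kappa^2-\partial_z^2)^{-1}|t\chi_a\ket\;,\\
R_{ab}&=\bra t\chi_a\chi_b|(H-4+\kappa^2)^{-1}|t\chi_a\chi_b\ket\;.
\end{align}
\end{subequations}
Appendix B gives them in terms of the trigamma function. We arrive at
\begin{equation}\label{sigma2res}
16\pi^2\sigma_2=-\frac{117}{280}\log^23-12K\;,
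\end{equation}
where $K$ is the single integral
\begin{equation}\label{K}
K=\int_2^\infty d\kappa\,\Big\{\varrho_0R_0+3\varrho_1R_1+3\varrho_2R_2
+3\varrho_{11}R_{11}+6\varrho_{12}R_{12}
+3\varrho_{22}\Big(R_{22}-\frac1{70}\Big)\Big\}\;.
\end{equation}

To compare with Ref.~\cite{HM}, we use the inverse second-moment correlation
length $m_R$ and the coupling $u_R=3m_R/v_R^2$, where $v_R$ is the renormalized
vacuum value of the canonically normalized field. We write
\begin{equation}
\sigma=\frac{2m_R^2}{u_R}\Big[1+\sigma_{1l}\frac{u_R}{4\pi}
+\sigma_{2l}\Big(\frac{u_R}{4\pi}\Big)^2+\cdots\Big]\;.
\end{equation}
The bulk relations of Appendix C give
$\sigma_{1l}=\frac3{16}\log3-\frac{13}{32}$, as in Refs.~\cite{Munster,HM}, and
\begin{equation}\label{s2l}
\sigma_{2l}=-\frac{6059}{165888}+\frac{39}{256}\log3
-\frac{39}{4480}\log^23-\frac K4\;.
\end{equation}

The $R$'s are smooth, and the weights have at worst logarithmic singularities.
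Gaussian rules with three or four nodes per interval, with a logarithmic weight
where needed, give the following values for the six integrals in Eq.~\eqref{K},
without their integer prefactors:
\begin{center}
\begin{tabular}{cccccc}
\hline
$0$&$1$&$2$&$11$&$12$&$22$\\ \hline
$\;-0.006133\;$&$\;0.11249\;$&$\;-0.03442\;$&$\;0.005608\;$&$\;-0.008274\;$&$\;0.09162\;$\\
\hline
\end{tabular}
\end{center}
Hence
\begin{equation}\label{number}
K=0.4701(1)\;,\qquad \sigma_{2l}=+0.00280(3)\;.
\end{equation}
The errors are estimates of the quadrature error, not rigorous bounds.

This value is incompatible with $\sigma_{2l}=-0.0076(8)$ of Ref.~\cite{HM}. That
paper does not list its intermediate values, and we have not located the origin
of the difference. Our calculation passes the following tests.

i) The term in $w_2^2$ cancels exactly. The sunset contributes
$-36R_{22}(2)=-18/35$, against $+18/35$ in Eq.~\eqref{tad}.

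ii) The cancellation of the term linear in $w_2$ requires
\begin{equation}
-36\Big[\int_4^\infty R_2\,d\kappa
+\int_3^5\frac{4\kappa R_{12}}{\kappa^2-1}\,d\kappa
+\int_2^6\frac{4\kappa\,(R_{22}-1/70)}{\kappa^2-4}\,d\kappa\Big]
=\frac9{35}\log3\;.
\end{equation}
The same quadratures give $0.047486$, $0.010161$ and $-0.065494$ for the three
integrals. Both sides then equal $0.2825$.

iii) The bulk relations of Appendix C reproduce the two-loop coefficients of
Ref.~\cite{GKM}.

At the fixed point $u_R^*=14.3$ used in Ref.~\cite{HM}, the truncated series
gives $\sigma/m_R^2=0.1085$ instead of $0.1066$. The Monte Carlo value is
$0.1028(1)$ \cite{Hasenbusch}. With Eq.~\eqref{number}, the two-loop term is less
than half a percent of the leading one and does not reduce the gap left at one
loop.

\section{Conclusions}

Powers of the interface propagator reduce to bulk integrals evaluated at the
P\"oschl-Teller Hamiltonian. We have used this to obtain the one-loop self-energy
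at all momenta in two and three dimensions, where previously only numerical
values at zero momentum were available. The connected two-point function follows,
and its infrared divergence is exactly a rigid displacement of the interface. The
excess structure factor is finite and can be compared with scattering data or
simulations.

In three dimensions, the two-loop surface tension is now given by one explicit
integral. Its value has the opposite sign to the one in the literature. It
implies that the remaining five percent difference from the Monte Carlo amplitude
ratio must be sought beyond two loops, or in the value of $u_R^*$.

We have not evaluated $K$ in closed form. The reduction to elementary weights is
also special to $d=3$, although Eq.~\eqref{G3} holds in any dimension. The
derivation of Eqs.~\eqref{G2} and \eqref{G3} uses only the form \eqref{G}, so it
applies to other reflectionless backgrounds, such as the sine-Gordon kink.

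\appendix

\section{}

Here we compute $T_a$. It is convenient to let $a$ vary in $(0,2)$. At small $k$,
$W_a$ equals $(k^2+E_a)^{-1}$ plus a bounded function that is continuous in $a$.
Hence $W_a-w_a\to\What_2$ as $a\to2$.

In $d=3$ we have $G_0=e^{-2r}/4\pi r$, with $r=|x-x'|$. Put $y=|x_T|\sinh\theta$
in Eq.~\eqref{G}. For the two exponentials in $\sinh(ay)$, substitute
$\eta=(2\mp a)|x_T|e^\theta/(r+|\rho|)$. The two integrands become equal, and the
lower limits are $2\mp a$. Therefore
\begin{equation}\label{Wrep}
4\pi W_a=\int d\omega_a(\xi,\eta)\;e^{-\xi(r-\rho)/2-\eta(r+\rho)/2}\;,
\end{equation}
where $d\omega_a=d\xi/\xi$ on the arc $\xi\eta=E_a$, $2-a\le\xi\le2+a$. This
measure is symmetric under $\xi\leftrightarrow\eta$. Subtracting the value at the
origin and letting $a\to2$, we obtain the same formula for $\What_2$, with
\begin{equation}\label{omega2}
\int d\omega_2\,F=\int_0^4\frac{d\xi}\xi\,\big[F(\xi,0)+F(0,\xi)-2F(0,0)\big]\;.
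\end{equation}

Thus $G_0W_a$ is a superposition of Yukawa potentials, and
\begin{equation}\label{Trep}
T_a=\frac1{4\pi}\int\frac{d\omega_a}{p^2+h+\xi\eta+2(\xi+\eta)+iQ(\xi-\eta)}\;.
\end{equation}
With the measure \eqref{omega2} this is the logarithm in Eq.~\eqref{T3d}. For
$a=1$ we put $\xi=\sqrt3\,e^\theta$, so that $\tanh\theta_0=1/2$ at the end
points, and use
\begin{equation}
\int_{-\theta_0}^{\theta_0}
\frac{d\theta}{\alpha+\beta\cosh\theta+\gamma\sinh\theta}
=\frac2{\sqrt\Lambda}\,
\artanh\frac{\sqrt\Lambda\,\sinh\theta_0}{\alpha\cosh\theta_0+\beta}\;,
\qquad \Lambda=\alpha^2-\beta^2+\gamma^2\;.
\end{equation}
Here $\alpha=p^2+h+3$, $\beta=4\sqrt3$ and $\gamma=2\sqrt3\,iQ$, so
$\Lambda=\Lambda_1$.

For $d=2$ we use the full Fourier transform of $W_a$,
\begin{equation}
W_a(\ell)=\frac{4a}{[(\ell+ian)^2+4]\,[(\ell-ian)^2+4]}\;,
\end{equation}
where $n$ is the unit normal to the interface. So $T_a$ is $4a$ times a bulk
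triangle diagram with complex external momenta. Such diagrams are known to be
elementary in three dimensions \cite{Nickel}, and to reduce to bubbles in two
\cite{KT}. The reduction is short. With Feynman parameters,
\begin{equation}
T_a=\frac{2a}\pi\int_{\alpha_i>0}d^3\alpha\,
(\alpha_0+\alpha_++\alpha_-)\,e^{-\alpha^TY\alpha}\;,
\end{equation}
where $Y_{ii}=4$, $Y_{0\pm}=4+P_\pm^2/2$ and $Y_{+-}=4-2a^2$. The solution of
$Yc=(1,1,1)^T$ is
\begin{equation}
c_0=\frac{2(p^2+h-E_a)}{\Lambda_a}\;,\qquad
c_\pm=\mp\frac{i(Q\pm ia)P_\mp^2}{a\Lambda_a}\;.
\end{equation}
The integrand equals $-\frac12c\cdot\partial_\alpha\,e^{-\alpha^TY\alpha}$, and
each boundary term is a bubble. Hence
\begin{equation}
T_a=2a\,\big[c_0B(-4a^2)+c_+B(P_-^2)+c_-B(P_+^2)\big]\;.
\end{equation}
Since $4aB(-4a^2)=w_a$, this is Eq.~\eqref{T2d}. As $a\to2$, the coefficient of
$w_a$ differs from $(p^2+h)^{-1}$ by $O(E_a)$, while $w_a=O(E_a^{-1/2})$. The
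formula therefore holds for $a=2$ as well.

\section{}

We first obtain the spectral measures. The Fourier transforms of $s$ and $s^2$
are $\pi\sech(\pi Q/2)$ and $\pi Q\csch(\pi Q/2)$. Those of higher powers follow
by differentiation, and give
\begin{equation}
|\bra\psi_Q|ts^2\ket|^2=\frac{\pi^2hQ^4}{64(h-3)}\csch^2\frac{\pi Q}2\;,\qquad
|\bra\psi_Q|s^3\ket|^2=\frac{\pi^2(h-3)^3}{64h}\sech^2\frac{\pi Q}2\;.
\end{equation}
Also $\bra\chi_1|t|\chi_2\ket^2=9\pi^2/512$. The other overlaps follow from
$H(ts^2)=6ts^4$, $Hs=3s-4s^3$ and $Hs^3=6s^5-5s^3$. In an eigenstate with
eigenvalue $h$, these imply
\begin{equation}
\bra ts^4\ket=\frac h6\bra ts^2\ket\;,\qquad
\bra t^2s\ket=-\frac{h+1}{h-3}\bra s^3\ket\;,\qquad
\bra t^2s^3\ket=-\frac{h-1}6\bra s^3\ket\;.
\end{equation}
In terms of Eq.~\eqref{nu}, the spectral measures are then
\begin{gather}
t\chi_1U:\ \big[(h+1)p^2+(h-1)(h-3)\big]^2\frac{d\nu_1}{p^4}\;,\qquad
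t\chi_2U:\ (p^2+h)^2\frac{d\nu_2}{p^4}\;,\nonumber\\
t\chi_1^2:\ (6-h)^2\frac{d\nu_2}{12}\;,\qquad
t\chi_1\chi_2:\ (h-1)^2(h-3)^2\frac{d\nu_1}{48}\;,\qquad
t\chi_2^2:\ h^2\frac{d\nu_2}{48}\;.
\end{gather}

Next we compute the functions \eqref{Rdef}. We use the standard representations
of the trigamma function $\psi^{(1)}$,
\begin{subequations}
\begin{align}
\Psi_c&\equiv\int\frac{dQ}{2\pi}\,\frac{\pi^2Q^2\csch^2(\pi Q/2)}{Q^2+\kappa^2}
=\kappa\,\psi^{(1)}\Big(\frac\kappa2\Big)-2-\frac2\kappa\;,\\
\Psi_s&\equiv\int\frac{dQ}{2\pi}\,\frac{\pi^2\sech^2(\pi Q/2)}{Q^2+\kappa^2}
=\frac1\kappa\,\psi^{(1)}\Big(\frac{\kappa+1}2\Big)\;.
\end{align}
\end{subequations}
Put $q=4-\kappa^2$ and $N_a=\int d\nu_a/(h-q)$. Partial fractions give
\begin{equation}
N_1=\frac3{128}\,\frac{6+(\kappa^2-1)\Psi_s}{\kappa^2-4}\;,\qquad
N_2=\frac1{64}+\frac3{256}\,\frac{12+q\kappa^2\Psi_c}{\kappa^2-1}\;.
\end{equation}
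The moments $\int h^nd\nu_1$ are $\frac3{16}$, $\frac1{16}$, $\frac{23}{80}$ and
$\frac{779}{560}$ for $n=0,\dots,3$. The first two moments of $\nu_2$ are
$\frac15$ and $\frac{24}{35}$. Polynomial division now yields
\begin{subequations}
\begin{align}
R_0&=-\Psi_c/\kappa^2\;,\\
R_1&=\tfrac38\big[(1+\kappa^2)^2\Psi_s-2\kappa^2-\tfrac{10}3\big]\;,\\
R_2&=\tfrac14-\tfrac3{16}\kappa^2\Psi_c\;,\\
12R_{11}&=(6-q)^2N_2+\tfrac15(q-12)+\tfrac{24}{35}\;,\\
48R_{12}&=(q-1)^2(q-3)^2N_1+\tfrac3{16}q^3-\tfrac{23}{16}q^2
+\tfrac{313}{80}q-\tfrac{2259}{560}\;,\\
48R_{22}&=q^2N_2+\tfrac15q+\tfrac{24}{35}\;.
\end{align}
\end{subequations}
In particular, $R_{22}(2)=1/70$.

Finally, we derive the weights in Eq.~\eqref{weights}. We use Eq.~\eqref{Wrep}
together with
\begin{equation}
\int d^2x_T\,\frac{e^{-mr}}{4\pi r}=\frac{e^{-m|\rho|}}{2m}\;,\qquad
\frac{e^{-4r}}r=\int_4^\infty dm\,e^{-mr}\;,\qquad
\frac{e^{-6r}}{r^2}=\int_6^\infty dm\,(m-6)\,e^{-mr}\;.
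\end{equation}
They give $\varrho_0=\kappa-6$ for $\kappa>6$, and
\begin{equation}\label{rhogen}
\varrho_a=2\kappa\int_4^\infty dm\int d\omega_a\,
\frac{\delta(\kappa-m-\xi)}{2m+\xi+\eta}\;,\qquad
\varrho_{ab}=2\kappa\int d\omega_a\,d\omega_b\,
\frac{\delta(\kappa-2-\xi-\xi')}{\kappa+2+\eta+\eta'}\;.
\end{equation}
Each weight vanishes outside the range stated for it below.

When all indices equal one, the integrands are the reciprocals of the quadratics
$2\kappa\xi-\xi^2+3$ and $(\kappa+2)\xi\xi'+3(\kappa-2)$. We get
\begin{align}
\varrho_1&=\frac{2\kappa}{\sqrt{\kappa^2+3}}
\Big[\artanh\frac{\kappa-1}{\sqrt{\kappa^2+3}}
-\artanh\frac{\max(4,\kappa-3)}{\sqrt{\kappa^2+3}}\Big]\;,&&\kappa>5\;,\\
\varrho_{11}&=\frac{8\kappa}{\sqrt{(\kappa^2-4)(\kappa^2+8)}}\,
\artanh\frac{(2-|\kappa-6|)\sqrt{\kappa+2}}{\sqrt{(\kappa-2)(\kappa^2+8)}}\;,
&&4<\kappa<8\;.
\end{align}

When one index equals two, we cut the integral \eqref{omega2} at
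$\xi=\epsilon$ and let $\epsilon\to0$. Then
\begin{align}
\varrho_2&=\int_\epsilon^{\min(4,\kappa-4)}\frac{2\kappa\,d\xi}{\xi(2\kappa-\xi)}
-\log\frac4\epsilon-\log\frac{\kappa+2}\kappa\nonumber\\
&=\log\frac{\kappa^2}{\kappa^2-4}
+\Theta(8-\kappa)\log\frac{(\kappa-4)(\kappa-2)}{2(\kappa+4)}\;,
\qquad\kappa>4\;.
\end{align}
Similarly,
\begin{equation}
\varrho_{12}=\int\frac{2\kappa\,d\xi}{(\kappa-2-\xi)\,[(\kappa+2)\xi+3]}
-\Theta(5-\kappa)\,\frac{2\kappa}{\kappa^2-1}\,
\log\frac{4(\kappa^2+4\kappa-9)}{\epsilon(\kappa^2-1)}\;,
\end{equation}
where $1<\xi<3$ and $\epsilon<\kappa-2-\xi<4$. The result is
\begin{equation}
\varrho_{12}=\frac{2\kappa}{\kappa^2-1}\times
\begin{cases}
\log\dfrac{(\kappa-3)(\kappa^2-1)^2}{4(\kappa+5)(\kappa^2+4\kappa-9)}\;,
&3<\kappa<5\;,\\[3mm]
\log\dfrac{3(\kappa^2-9)}{\kappa^2-25}\;,&5<\kappa<7\;,\\[3mm]
\log\dfrac{12(\kappa+3)}{(\kappa-5)(\kappa^2-4\kappa-9)}\;,&7<\kappa<9\;.
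\end{cases}
\end{equation}

For $\varrho_{22}$, consider first the terms with $\eta=\eta'=0$. The convolution
of the subtracted measure $d\xi/\xi$ on $(0,4)$ with itself has density
$(2/\xi)\log(\xi/4)$ for $0<\xi<4$, and $(2/\xi)\log[4/(\xi-4)]$ for $4<\xi<8$.
The two terms with one nonzero $\xi$ and one nonzero $\eta$ add
$-[4\kappa/(\kappa^2-4)]\log[(\kappa+6)/(\kappa+2)]$ for $2<\kappa<6$. Hence
\begin{equation}
\varrho_{22}=\frac{4\kappa}{\kappa^2-4}\times
\begin{cases}
\log\dfrac{\kappa^2-4}{4(\kappa+6)}\;,&2<\kappa<6\;,\\[3mm]
\log\dfrac4{\kappa-6}\;,&6<\kappa<10\;.
\end{cases}
\end{equation}
There is also a term supported at $\kappa=2$. To fix it, take the slope of
Eq.~\eqref{weights} at $\rho=0^+$, which gives the sum rule
$\int\varrho_{ab}\,d\kappa=16\pi^2W_a(0)W_b(0)$. The total weight of
$\varrho_{22}$ therefore vanishes when $w_2=0$. This is the origin of the
subtraction of $R_{22}(2)$ in Eq.~\eqref{K}.

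\section{}

Here we relate $g$ to $m_R$ and $u_R$ in $d=3$. Let $\gh=g/4\pi$ and
$m^2=6\varphi^2-2$. In the scheme \eqref{action}, $g$ times the two-loop
effective potential is, up to a constant,
\begin{equation}
{\cal V}=\frac12(\varphi^2-1)^2+\gh\Big(m^2-\frac{m^3}3\Big)
+\gh^{\,2}\Big[\frac32(m-2)^2+12\varphi^2\log\frac m2\Big]\;.
\end{equation}
Its minimum $v$ and its curvature there satisfy
\begin{equation}
v^2=1-9\gh^{\,2}\;,\qquad
{\cal V}''(v)=4\Big(1-\frac92\gh+\frac94\gh^{\,2}\Big)\;.
\end{equation}

Write the bulk two-point vertex as ${\cal V}''+Zp^2+O(p^4)$. The one-loop bubble
contributes $\frac38\gh$ to $Z$. Five two-loop graphs depend on $p$. Let
$J_{ijk}$ be $16\pi^2$ times the vacuum sunset of unit mass, with propagators
raised to the powers $i,j,k$. In position space these are elementary integrals.
Expanding each graph in $p$ gives the following slopes, at unit mass and in units
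of $1/16\pi^2$:
\begin{center}
\begin{tabular}{lcc}
\hline
graph&coefficient&slope\\ \hline
sunset&$-24/2^2$&$\frac13J_{211}-\frac43J_{311}=-1/54$\\
chain of two bubbles&$432/2^4$&$-1/24$\\
one external quartic vertex, two cubic vertices\quad&$1728/2^4$&
$\frac13J_{311}-\frac43J_{411}=-5/243$\\
kite&$-10368/2^6$&$-\frac13J_{321}-\frac23J_{421}=-2/243$\\
bubble with a self-energy insertion&$\;-10368/2^6\;$&
$\frac13J_{411}-\frac43J_{511}=-59/3888$\\ \hline
\end{tabular}
\end{center}
The powers of two restore the mass. Summing the products, we find
\begin{equation}
Z=1+\frac38\gh+\frac59\gh^{\,2}\;.
\end{equation}

By definition $m_R^2={\cal V}''/Z$ and $v_R^2=Zv^2/g$. It follows that
\begin{equation}
\frac{\sigma u_R}{2m_R^2}=\frac{3g\sigma}4
\Big(1+\frac{33}{16}\gh+\frac{68299}{4608}\gh^{\,2}+\cdots\Big)\;,\qquad
\frac{u_R}{4\pi}=6\gh\Big(1-\frac{45}{16}\gh+\cdots\Big)\;.
\end{equation}
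From Section V,
\begin{equation}
\frac{3g\sigma}4=1+\Big(\frac98\log3-\frac92\Big)\gh
-\Big(\frac{351}{1120}\log^23+9K\Big)\gh^{\,2}+\cdots\;.
\end{equation}
Eliminating $\gh$ gives $\sigma_{1l}$ and Eq.~\eqref{s2l}.

As a check, we pass to the bare parameters of dimensional regularization. Apart
from the subtracted sunset, they are $m_0^2=4(1-6\gh)$ and $g_0=12g$. With
$u_0=g_0/m_0$ and $g_R=u_Rm_R$, the coefficients of $(u_0/8\pi)^2$ in
$m_R^2/m_0^2$ and $g_R/g_0$ come out as $3973/5184$ and $17099/5184$. These are
the finite two-loop terms in Eqs.~(28) and (29) of the arXiv version of
Ref.~\cite{GKM}.

\begin{thebibliography}{99}
\bibitem{JR} D. Jasnow and J. Rudnick, Phys. Rev. Lett. {\bf 41}, 698 (1978).
\bibitem{Munster} G. M\"unster, Nucl. Phys. B {\bf 340}, 559 (1990).
\bibitem{RSN} A. Rebhan, A. Schmitt and P. van Nieuwenhuizen, arXiv:0903.5242.
\bibitem{KoM} M. H. K\"opf and G. M\"unster, arXiv:0801.3598.
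\bibitem{KuM} J. K\"uster and G. M\"unster, J. Stat. Phys. {\bf 129}, 441 (2007).
\bibitem{Parry1} A. O. Parry, C. Rasc\'on, G. Willis and R. Evans, arXiv:1404.3100.
\bibitem{Parry2} A. O. Parry, C. Rasc\'on and R. Evans, arXiv:1510.00314.
\bibitem{BCF} A. Bessa, C. A. A. de Carvalho and E. S. Fraga,
{\it Correlations around an interface}, arXiv:hep-ph/0402091.
\bibitem{deC} C. A. A. de Carvalho, arXiv:hep-ph/0110103.
\bibitem{HM} P. Hoppe and G. M\"unster, Phys. Lett. A {\bf 238}, 265 (1998),
arXiv:cond-mat/9708212.
\bibitem{Evslin} J. Evslin, arXiv:2104.07991.
\bibitem{BO} M. A. Bezuglov and A. I. Onishchenko, arXiv:1805.06482 and
arXiv:1903.10864.
\bibitem{Crandall} R. E. Crandall, J. Phys. A {\bf 16}, 3005 (1983).
\bibitem{TZ} D. G. Triezenberg and R. Zwanzig, Phys. Rev. Lett. {\bf 28}, 1183
(1972).
\bibitem{GKM} C. Gutsfeld, J. K\"uster and G. M\"unster, Nucl. Phys. B {\bf 479},
654 (1996), arXiv:cond-mat/9606091.
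\bibitem{Hasenbusch} M. Hasenbusch, arXiv:1707.05665.
\bibitem{Nickel} B. G. Nickel, J. Math. Phys. {\bf 19}, 542 (1978).
\bibitem{KT} G. K\"all\'en and J. Toll, J. Math. Phys. {\bf 6}, 299 (1965).
\end{thebibliography}

\end{document}
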